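\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\def\wt{{\rm wt}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Chapoton's Duality for the\\[4pt]
Generalized Ramanujan Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm \noindent{\bf Abstract.} {\small
Guo and Zeng showed that Chapoton's generalized Ramanujan polynomials satisfy
$Q_n(x,y,z,t)=Q_n(x+nz+nt,y,-t,-z)$, and that they enumerate labeled plane trees.
We prove in a few lines that $Q_n/(n-1)!$ is the coefficient of $w^{-1}$ in
$e^{xw}/f(w)^n$, where $f$ is a sum of three exponentials. The duality then
amounts to reading this sum backwards. The same formula gives the plane tree
interpretation without an insertion algorithm.}

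\vskip 0.2cm
{\small \noindent{\bf Keywords}: Ramanujan polynomials, duality formula,
Lambert function, plane tree, elder vertex, improper edge

\vskip 0.2cm
\noindent{\bf MR Subject Classifications}: Primary 05A15; Secondary 05C05}

\section{Introduction}
Lambert's series $\sum_{n\geq1}n^{n-1}u^n/n!$, whose coefficients count rooted
labeled trees, is the compositional inverse of $we^{-w}$. Through Lagrange
inversion, this fact takes the form
\begin{equation}\label{eq:cayley}
n^{n-1}=(n-1)!\,[w^{-1}]\frac{1}{(we^{-w})^n},
\end{equation}
where $[w^{-1}]$ extracts the coefficient of $w^{-1}$.
Shor~\cite{Shor} and Dumont and Ramamonjisoa~\cite{DR} refined the number
$n^{n-1}$ by counting the improper edges of a tree, and Zeng~\cite{Zeng}
recognized in this refinement a family of polynomials from Ramanujan's notebooks.
That family is the case $(z,t)=(1,0)$ of Chapoton's polynomials
$Q_n=Q_n(x,y,z,t)$ (see \cite{GZ}), which are given by
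\begin{equation}\label{eq:def}
Q_1=1,\qquad Q_{n+1}=[x+nz+(y+t)(n+y\partial_y)]\,Q_n.
\end{equation}
Thus $Q_2=x+y+z+t$ and
$$
Q_3=x^2+3x(y+z+t)+3y^2+4yz+5yt+2(z+t)^2.
$$
Confirming a conjecture of Chapoton, Guo and Zeng~\cite[Theorem~1.1]{GZ}
established a symmetry that is not apparent from \eqref{eq:def}.

\begin{thm}[Guo--Zeng]\label{thm:dual}
For every $n\geq1$,
\begin{equation}\label{eq:dual}
Q_n(x,y,z,t)=Q_n(x+nz+nt,y,-t,-z).
\end{equation}
\end{thm}

The proof in \cite[Section~6]{GZ} has three stages. The duality is first recast
as a second recurrence for $Q_n$. This is subtracted from \eqref{eq:def} to give
a difference equation in $x$. The difference equation is then verified by an
induction involving three consecutive polynomials, either coefficientwise or with
the help of an identity between second-order differential operators. We know of
no other proof in all four variables. For $(z,t)=(1,0)$, the second recurrence is
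that of Berndt, Evans and Wilson~\cite{BEW} and Shor~\cite{Shor}. This case has
bijective proofs by Chen and Guo~\cite{CG} and Guo~\cite{Guo}, and proofs by
context-free grammars due to Chen and Yang~\cite{CY} and Chen, Fu and
Wang~\cite{CFW}.

Our proof needs neither the second recurrence nor the difference equation.
We solve \eqref{eq:def} by a formula of the same shape as \eqref{eq:cayley}, in
which the duality can be seen term by term. For $(z,t)=(1,0)$ this formula is
equivalent, by Lagrange inversion, to a generating function of
Zeng~\cite{Zeng}. The latter rests on an equation of Ramanujan studied in
\cite{DR}, and is rederived in \cite[Section~3]{CFW} by computing with a
derivation, as we also do. What we add is the formula for general $t$ and the
observation that it contains the duality.

Section~2 gives the whole proof of Theorem~\ref{thm:dual} and relies on no cited
result. In Section~3 we use the same formula to shorten the proof of the other
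principal result of \cite{GZ}, the interpretation of $Q_n$ by plane trees.
Section~4 raises a question suggested by the proof.

\section{Proof of the duality formula}
We work with formal Laurent series in $w$ over the field $\mathbb Q(x,y,z,t)$;
the operator $\partial_y$ acts on their coefficients. Put
\begin{equation}\label{eq:f}
f(w)=\frac{z-y}{z(z+t)}+\frac{y}{zt}\,e^{-zw}-\frac{y+t}{t(z+t)}\,e^{-(z+t)w}.
\end{equation}
We have $f(0)=0$, since $t(z-y)+y(z+t)=z(y+t)$, and $f'(0)=-y/t+(y+t)/t=1$.

\begin{lem}\label{lem:coef}
For every $n\geq1$,
\begin{equation}\label{eq:coef}
Q_n(x,y,z,t)=(n-1)!\,[w^{-1}]\frac{e^{xw}}{f(w)^n}.
\end{equation}
\end{lem}

\begin{proof}
Let $c=y+z+t$, and let $D$ be the derivation $y(y+t)\partial_y-\partial_w$.
It multiplies each of $ye^{-zw}$ and $(y+t)e^{-(z+t)w}$ by $c$, and it sends
$z-y$ to $-y(y+t)=c(z-y)-z(z+t)$. Hence
\begin{equation}\label{eq:Df}
Df=cf-1.
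\end{equation}
For $G_n=(n-1)!\,e^{xw}f^{-n}$, the chain rule therefore gives
$DG_n=-(x+nc)G_n+G_{n+1}$, that is,
$$
G_{n+1}=[x+nz+(y+t)(n+y\partial_y)]\,G_n-\partial_wG_n.
$$
A derivative with respect to $w$ has no term in $w^{-1}$. So the sequence
$[w^{-1}]G_n$ satisfies the recurrence \eqref{eq:def}, and it starts with $1$
because $f=w+O(w^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
The substitution $(x,z,t)\mapsto(x+nz+nt,-t,-z)$ turns $f$ into
$$
-\frac{y+t}{t(z+t)}+\frac{y}{zt}\,e^{tw}+\frac{z-y}{z(z+t)}\,e^{(z+t)w}
=e^{(z+t)w}f(w).
$$
It thus multiplies the numerator and the denominator in \eqref{eq:coef} by the
same factor $e^{n(z+t)w}$.
\end{proof}

\begin{rmk}
The series $f$ need not be guessed. Equation \eqref{eq:Df} is just what makes
$G_n$ satisfy \eqref{eq:def} up to the term $\partial_wG_n$. If one looks for a
solution that is linear in $y$, it becomes a pair of linear differential
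equations with constant coefficients, and the condition $f(0)=0$ gives
\eqref{eq:f}. Moreover,
\begin{equation}\label{eq:fprime}
f'(w)=e^{-zw}\Bigl(e^{-tw}-y\,\frac{1-e^{-tw}}{t}\Bigr).
\end{equation}
So the coefficients of $f$ are polynomials in $y,z,t$, and \eqref{eq:coef} may be
specialized freely. For $(x,y,z,t)=(0,1,1,0)$ we get $f=we^{-w}$, and
\eqref{eq:coef} reduces to the coefficient in \eqref{eq:cayley}.
\end{rmk}

\section{Combinatorial interpretations in plane trees}
A \emph{plane tree} is here a rooted tree, labeled by distinct positive integers,
together with a left-to-right order on the children of every vertex. Let
$\beta(j)$ be the least label in the subtree rooted at $j$. Following \cite{GZ},
a child $j$ of $i$ is \emph{elder} if $\beta(k)<\beta(j)$ for some child $k$ of
$i$ lying to the right of $j$, and is \emph{younger} otherwise. The edge $(i,j)$
is \emph{improper} if $j$ is younger and $i>\beta(j)$. Give the edge $(i,j)$ the
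weight
$$
\begin{cases}
t,&\text{if $j$ is elder},\\
y,&\text{if $(i,j)$ is improper},\\
z,&\text{otherwise},
\end{cases}
$$
and let $\wt(T)$ be the product of the weights of the edges of $T$. It depends
only on the relative order of the labels. The edges from the vertex $1$ to its
younger children all have weight $z$. Let $\wt_x(T)$ be the product obtained when
these edges are given the weight $x$ instead.

Write $\mathcal P_n$ for the set of plane trees on $\{1,\ldots,n\}$, and
$\mathcal O_n$ for the subset of those rooted at $1$. Theorems~2.2 and~2.3 of
\cite{GZ} are obtained from the next statement by setting $z=1$ and taking the
coefficient of $y^k$.

\begin{thm}[Guo--Zeng]\label{thm:trees}
For every $n\geq1$,
$$
\sum_{T\in\mathcal O_{n+1}}\wt_x(T)=xQ_n(x,y,z,t),\qquad
\sum_{T\in\mathcal P_{n}}\wt_x(T)=Q_n(x-z-t,y,z,t).
$$
\end{thm}

The proof in \cite{GZ} examines the different ways of inserting the largest
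label, as does Randazzo's proof of a related interpretation by Greg
trees~\cite{Ran}. We use instead the familiar device of cutting off the branch
that contains the smallest label. We also need the Lagrange inversion formula
\cite[Corollary~5.4.3]{Stanley}: over a field of characteristic zero, if
$W(u)$ is the compositional inverse of a power series $f=w+O(w^2)$, then
\begin{equation}\label{eq:lagrange}
n\,[u^n]H(W(u))=[w^{-1}]\frac{H'(w)}{f(w)^n}
\end{equation}
for every power series $H$ and every $n\geq1$.

\begin{proof}
Consider the exponential generating functions
\begin{gather*}
A=\sum_{n\geq1}\frac{u^n}{n!}\sum_{T\in\mathcal P_n}\wt(T),\\
B=\sum_{n\geq0}\frac{u^n}{n!}\sum_{T\in\mathcal O_{n+1}}\wt_x(T),\qquad
C=\sum_{n\geq0}\frac{u^n}{n!}\sum_{T\in\mathcal P_{n+1}}\wt_x(T),
\end{gather*}
and put $W=-t^{-1}\log(1-tA)$, so that $A=(1-e^{-tW})/t$ and $A'=e^{-tW}W'$.

A tree rooted at $1$ is built by ordering a set of $m\geq0$ plane trees below the
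root. Place these trees one at a time, in increasing order of their least labels.
The root of each new tree is younger if it goes to the far right and elder in any
other position, and the status of the earlier roots is unaffected. Summed over
all orders, the $m$ edges at the vertex $1$ thus contribute
$x(x+t)\cdots(x+(m-1)t)$. Hence
\begin{equation}\label{eq:B}
B=\sum_{m\geq0}x(x+t)\cdots(x+(m-1)t)\frac{A^m}{m!}=(1-tA)^{-x/t}=e^{xW}.
\end{equation}

If the root $r$ of a tree in $\mathcal P_{n+1}$ is not $1$, let $j$ be the child
of $r$ with $\beta(j)=1$. The edge $(r,j)$ has weight $y$, and the edges from $r$
to the children on the left of $j$ have weight $t$. Cutting all these edges
leaves a sequence of plane trees, a plane tree containing $1$, and a plane tree
rooted at $r$. These pieces are arbitrary and determine the original tree. Their
edges keep their weights, since the weight of an edge $(i,k)$ depends only on $i$
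and on the subtrees at $k$ and at the children of $i$ to its right. Therefore
\begin{equation}\label{eq:C}
C=e^{xW}+\frac{1}{1-tA}\cdot yC\cdot A.
\end{equation}

For $x=z$ we have $C=A'$, and \eqref{eq:C} becomes $(e^{-tW}-yA)W'=e^{zW}$.
By \eqref{eq:fprime} this says that $f'(W)W'=1$. Since $W(0)=0$, it follows that
$f(W)=u$. Now \eqref{eq:lagrange} and Lemma~\ref{lem:coef} give
\begin{equation}\label{eq:gf}
e^{xW}=1+\sum_{n\geq1}xQ_n(x,y,z,t)\frac{u^n}{n!},
\end{equation}
which by \eqref{eq:B} is the first identity.

Finally, \eqref{eq:C} shows that $e^{-xW}C$ does not depend on $x$, so
$C=e^{(x-z)W}A'=e^{(x-z-t)W}W'$. Differentiating \eqref{eq:gf} gives
$e^{xW}W'=\sum_{n\geq0}Q_{n+1}u^n/n!$, and the second identity follows on
replacing $x$ by $x-z-t$.
\end{proof}

\begin{rmk}
The inverse $W$ of $f$ reduces to Lambert's series when $y=z=1$ and $t=0$. Thus
\eqref{eq:gf} links $Q_n$ to a generalized Lambert function, as was asked for in
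\cite[Section~7]{GZ}.
\end{rmk}

\section{An open problem}
The three terms of $f$ play equal roles. With $(a_1,a_2,a_3)=(y-z,\,y,\,y+t)$,
definition \eqref{eq:f} reads
$$
e^{-a_1w}f(w)=-\sum_{i=1}^{3}\frac{a_i\,e^{-a_iw}}{\prod_{j\neq i}(a_i-a_j)}.
$$
By Lemma~\ref{lem:coef}, the polynomial
$Q_n(x+na_1,\,a_2,\,a_2-a_1,\,a_3-a_2)$ is therefore symmetric in
$a_1,a_2,a_3$, and Theorem~\ref{thm:dual} corresponds to exchanging $a_1$ and
$a_3$. Our argument is algebraic, so it does not supply the combinatorial proof
of \eqref{eq:dual} requested in \cite[Section~7]{GZ}. Can one find a model by
trees in which this full symmetry is evident?

\end{document}
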